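# A short proof of the Bechtluft-Sachs–Wraith theorem on invariant metrics of positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bechtluft-Sachs and Wraith gave a criterion for a compact $G$-manifold with finitely many non-principal orbits to carry an invariant metric of positive Ricci curvature. We give a short, self-contained proof. It needs no curvature estimate near the non-principal orbits, no classification of their isotropy representations, and no formula for the curvature of a Cheeger deformation.

## 1. Introduction

Let a compact connected Lie group $G$ act smoothly on a closed connected manifold $M$, with principal orbit $G/K$. As in [BW], assume that the cohomogeneity is at least two and that there are finitely many non-principal orbits, singular or exceptional. Choose disjoint closed invariant tubular neighbourhoods
$$N_i=G\times_{H_i}D^{n_i+1}$$
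of these orbits, where $H_i\supset K$ acts orthogonally on the disc. Then
$$B=\Big(M\setminus\bigcup_i\operatorname{int}N_i\Big)\Big/G$$
is a compact manifold with boundary components $\Sigma_i=S^{n_i}/H_i$. The unit round metric induces the *standard metric* $\sigma_i$ on $\Sigma_i$. Principal curvatures of a boundary are the eigenvalues of $v\mapsto\nabla_v\nu$, where $\nu$ is the outward unit normal.

**Theorem** ([BW, Theorem 5]). *Suppose that $\pi_1(G/K)$ is finite. Suppose that $B$ has a metric of positive Ricci curvature such that, for each $i$ and some $\lambda_i>0$,*

1. *the induced metric on $\Sigma_i$ is $\lambda_i^2\sigma_i$;*
2. *the principal curvatures of $\Sigma_i$ are greater than $-1/\lambda_i$.*

*Then $M$ has a $G$-invariant metric of positive Ricci curvature.*

### Previous proofs

The original proof uses the classification of the groups $H_i/K$. It builds metrics on the tubes from Hopf fibrations and two warping functions, checks their Ricci curvature through O'Neill's tensors, and matches them to a bundle metric over $B$. It also uses Perelman's gluing lemma [P].

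Two later results give other routes, once $B$ has been capped off by Perelman's lemma. Searle and Wilhelm [SW, Theorem A] lift positive Ricci curvature from $M/G$ to $M$ for arbitrary singular strata, using a conformal change and a Cheeger deformation. Cavenaghi, e Silva and Sperança [CSS, §1] show that a Cheeger deformation alone suffices when the singular orbits are isolated. Theirs is the shortest earlier route I know. It rests on Müter's formula for the curvature of the deformation, a blow-up estimate for one term of that formula at singular orbits, and a limit analysis of the resulting Ricci formula. Both papers prove more general results than the one treated here.

### What is new

The contribution is the proof. The analysis just described is replaced by two observations.

* Near a non-principal orbit there is a family of metrics that is closed under Cheeger deformation and is Ricci positive for *every* value of its parameter (Lemma 1). So nothing has to be estimated there.
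* On the regular part, the deformed metrics degenerate but their Levi-Civita *connections* extend smoothly to the limit. The limiting Ricci tensor can then be read off from Koszul's formula (Lemma 2).

We also prove Perelman's lemma by a single explicit interpolation (Lemma 3), so nothing from [BW], [SW], [CSS] or [P] is assumed. Apart from basic differential topology and the standard formulas for the connection and the Ricci tensor, we use only two facts:

* A bi-invariant metric satisfies $\langle R(u,w)w,u\rangle=\frac14|[u,w]|^2$.
* O'Neill's inequality: a Riemannian submersion does not decrease the sectional curvature of horizontal planes [Bes, Chapter 9].

### Sources of the ideas

The deformation and the tube metrics go back to Cheeger [C], and [BW] uses such tubes to construct non-negatively curved doubles. Deforming a metric that is already non-negatively curved near the singular orbits is Wilking's method for almost non-negative curvature in cohomogeneity one [ST, Theorem 4.2]. Lemma 1 extends the classical argument for homogeneous spaces [N, Ber]. The value of the limit in Lemma 2 is known in substance from [SW, CSS], and the convergence of the rescaled orbit metrics is in [SSW]. Passing to the limit in the connection is borrowed from adiabatic limits in index theory [BGV, Chapter 10].

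## 2. Cheeger deformation and tubes

Fix a bi-invariant metric $Q$ on $G$. On any $G$-manifold, let $\xi_j$ be the action fields of a $Q$-orthonormal basis of $\mathfrak g$, and put
$$C=\sum_j\xi_j\otimes\xi_j .$$
This tensor is positive semidefinite. It is independent of the basis, and hence $G$-invariant.

For a metric $g$, write $g^*=\sum e_l\otimes e_l$ for the dual metric, where $(e_l)$ is $g$-orthonormal. The *Cheeger deformation* of an invariant metric $g$ is the family of invariant metrics $g_t$ defined by
$$g_t^*=g^*+t^{-1}C,\qquad t>0. \tag{1}$$

Let $K\subset H\subset G$ be closed subgroups, and let $H$ act isometrically on a Riemannian manifold $(D,g_D)$. Let $\Phi:G\times D\to G\times_HD$ be the quotient by the free action $h(a,x)=(ah^{-1},hx)$. For $s>0$, let $\tau_s$ be the $G$-invariant quotient metric of $sQ+g_D$.

A Riemannian submersion pushes the dual metric forward to the dual metric. Also, $\Phi$ sends the right-invariant fields of $G$ to the action fields. Therefore
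$$\tau_s^*=\Phi_*g_D^*+s^{-1}C. \tag{2}$$
Comparing (1) and (2) gives
$$(\tau_1)_t=\tau_{t/(1+t)}. \tag{3}$$
Taking $D$ to be a point in (2) shows that, on each orbit, $C$ is dual to the normal homogeneous metric induced by $Q$.

**Lemma 1.** *Suppose that $\pi_1(G/K)$ is finite. Suppose that $D$ is a point, or has dimension at least two and positive sectional curvature. Then $\operatorname{Ric}(\tau_s)>0$ for every $s>0$.*

*Proof.* By invariance it suffices to work at a point $\Phi(e,x)$. The vertical space at $(e,x)$ is $\{(-z,z\cdot x):z\in\mathfrak h\}$. Let $L\subset\mathfrak g\oplus T_xD$ be its orthogonal complement. Then $L\cap\mathfrak g=\mathfrak h^\perp$. Moreover $L$ projects onto $T_xD$, because a vector $(0,w)$ orthogonal to $L$ is vertical and hence zero.

By O'Neill's inequality, $\tau_s$ has non-negative sectional curvature. Suppose that $(u,v)\in L$ projects to a vector of Ricci curvature zero. Every plane containing that vector is then flat, so O'Neill's inequality gives
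$$\tfrac s4\,|[u,u']|_Q^2+\langle R_D(v,v')v',v\rangle=0\qquad\text{for all }(u',v')\in L .$$
Both terms are non-negative, so both vanish. Since $v'$ is arbitrary, $v=0$. Hence $u\in\mathfrak h^\perp$ and $[u,\mathfrak h^\perp]=0$.

The skew-symmetric map $\operatorname{ad}_u$ kills $\mathfrak h^\perp$, so its image lies in $\mathfrak h$. But that image is $[u,\mathfrak h]\subset\mathfrak h^\perp$. Thus $u$ is central.

It follows that $Q(u,\cdot)$ is a closed bi-invariant $1$-form on $G$. Since $u\perp\mathfrak k$, it descends to a closed invariant form on $G/K$. This form is exact because $\pi_1(G/K)$ is finite. It therefore vanishes at a maximum of its primitive, and by invariance $u=0$. ∎

## 3. The regular part

Let $M_{\rm reg}$ be the union of the principal orbits, and let $\pi:M_{\rm reg}\to M_{\rm reg}/G$ be the quotient map. An invariant metric $g$ induces a metric $b$ on $M_{\rm reg}/G$. It also gives an orthogonal splitting $TM_{\rm reg}=\mathcal H\oplus\mathcal V$, with $\mathcal V$ tangent to the orbits.

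**Lemma 2.** *As $t\to0$, the bilinear forms $\operatorname{Ric}(g_t)$ converge locally uniformly on $M_{\rm reg}$ to*
$$\operatorname{Ric}(b)\oplus\operatorname{Ric}(k_0)\quad\text{on }\mathcal H\oplus\mathcal V,$$
*where $k_0$ is the normal homogeneous metric on the orbits.*

*Proof.* For $t\ge0$, let $k_t$ be the inner product on $\mathcal V$ dual to $C+t\,(g|_{\mathcal V})^*$, extended by $k_t(\mathcal H,\cdot)=0$. It is smooth on $[0,\infty)\times M_{\rm reg}$, and (1) says that
$$g_t=\pi^*b+t\,k_t .$$

Below, $E,F,J$ are projectable vector fields, with projections $\bar E,\bar F,\bar J$. The fields $U,V,W$ are vertical. The fields $X,Z$ are *basic*, that is, horizontal and projectable.

**The connections converge.** For a symmetric $2$-tensor $m$, let $\kappa_m$ denote the right side of Koszul's formula:
$$\begin{aligned}\kappa_m(E,F,J)={}&E\,m(F,J)+F\,m(E,J)-J\,m(E,F)\\&+m([E,F],J)-m([E,J],F)-m([F,J],E).\end{aligned}$$
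This is linear in $m$. Also $\kappa_{\pi^*b}(E,F,J)=\kappa_b(\bar E,\bar F,\bar J)\circ\pi$, which vanishes if $J$ is vertical. So the Levi-Civita connection $\nabla^t$ of $g_t$ is determined by
$$2\,b(\pi_*\nabla^t_EF,\bar Z)=\kappa_b(\bar E,\bar F,\bar Z)+t\,\kappa_{k_t}(E,F,Z), \tag{4}$$
$$2\,k_t(\nabla^t_EF,W)=\kappa_{k_t}(E,F,W), \tag{5}$$
where a factor $t$ has been cancelled in (5).

Since $k_0$ is positive definite on $\mathcal V$, these equations extend $\nabla^t$ smoothly to $t=0$. Write $\nabla=\nabla^0$, and let $R$ be its curvature. The Ricci tensor depends only on the connection. Hence $\operatorname{Ric}(g_t)$ converges locally uniformly to
$$\operatorname{Ric}^0(E,F)=\operatorname{tr}\big(J\mapsto R(J,E)F\big).$$
In particular, $\operatorname{Ric}^0$ is symmetric.

**The limit connection.** It has the following four properties.

(a) $\nabla_EF$ projects to $\nabla^b_{\bar E}\bar F$. This is (4) at $t=0$.

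(b) On each orbit, $\nabla_UV$ is the Levi-Civita connection of $k_0$. This follows from (a) and (5).

(c) $\nabla_XX$ is basic. This follows from (a) and (5), since every term of $\kappa_{k_0}(X,X,W)$ vanishes.

(d) $\nabla_UX=0$. Indeed, $X$ is $G$-invariant, so its local flow preserves each $\xi_j$, hence $C$, hence $k_0|_{\mathcal V}$. Now $\nabla_UX$ is vertical by (a), and (5) gives
$$2k_0(\nabla_UX,W)=X\,k_0(U,W)-k_0([X,U],W)-k_0(U,[X,W])=0 .$$

**Its Ricci tensor.** By (a), the map $J\mapsto R(J,E)F$ preserves $\mathcal V$ and induces $\bar J\mapsto R^b(\bar J,\bar E)\bar F$ on $TM_{\rm reg}/\mathcal V$. Thus
$$\operatorname{Ric}^0=\pi^*\operatorname{Ric}(b)+\theta,\qquad \theta(E,F)=\operatorname{tr}_{\mathcal V}\big(W\mapsto R(W,E)F\big),$$
and $\theta$ is symmetric. By (b), $\theta(U,V)=\operatorname{Ric}(k_0)(U,V)$. By (d), $R(W,U)X=0$, so $\theta(U,X)=0$. Finally, $[W,X]$ is vertical, so (c) and (d) give
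$$R(W,X)X=\nabla_W\nabla_XX-\nabla_X\nabla_WX-\nabla_{[W,X]}X=0 .$$
Hence $\theta(X,X)=0$, and so $\theta=0\oplus\operatorname{Ric}(k_0)$. ∎

## 4. Smoothing a corner

The next lemma is due to Perelman [P]; see [BWW] for a detailed account of his argument. Primes on tensors denote derivatives in $r$.

**Lemma 3.** *Let $\Sigma$ be a closed manifold of positive dimension. Let $dr^2+\alpha_r$ and $dr^2+\beta_r$ be Ricci positive metrics on $(-\eta,\eta)\times\Sigma$, with $\alpha_0=\beta_0$ and $\alpha_0'>\beta_0'$. For every small $\delta>0$ there is a smooth Ricci positive metric equal to the first for $r\le-\delta$ and to the second for $r\ge\delta$.*

*Proof.* Write $\beta_r=\alpha_r-r\,c_r$, where $c_r$ is smooth and $c_0>0$. For a function $u(r)$, put $m_r=\alpha_r-u(r)\,c_r$.

In coordinates, the second-order part of the Ricci tensor of a metric $g$ is
$$\tfrac12g^{kl}\big(\partial_i\partial_kg_{jl}+\partial_j\partial_kg_{il}-\partial_k\partial_lg_{ij}-\partial_i\partial_jg_{kl}\big).$$
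So $m''$ enters $\operatorname{Ric}(dr^2+m_r)$ only through $-\frac12\big(m''+(\operatorname{tr}_m m'')\,dr^2\big)$. Consequently
$$\operatorname{Ric}(dr^2+m_r)=\tfrac12u''P+S(r,u,u'),\qquad P=c_r+(\operatorname{tr}_{m_r}c_r)\,dr^2. \tag{6}$$
Here $S$ is a field of symmetric forms on $\mathbb R\oplus T\Sigma$ that depends smoothly on its three real arguments. For small $r$ and $u$, both $m_r$ and $P$ are uniformly positive definite. The choices $u=0$ and $u=r$ give the two original metrics, so $S(0,0,0)>0$ and $S(0,0,1)>0$.

Fix a smooth function $\varphi$ with $\varphi(y)=\max(y,0)$ for $|y|\ge1$ and $\varphi''>0$ on $(-1,1)$. For example, convolve $\max(y,0)$ with an even bump function of integral one that is positive exactly on $(-1,1)$. Take
$$u(r)=\delta\,\varphi(r/\delta).$$
The metric is then as required for $|r|\ge\delta$. At $r=\delta y$ with $|y|\le1$, formula (6) becomes
$$\operatorname{Ric}=\frac{\varphi''(y)}{2\delta}\,P+S\big(0,0,\varphi'(y)\big)+O(\delta),$$
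uniformly in $y$ and on $\Sigma$.

Since $\varphi'(-1)=0$ and $\varphi'(1)=1$, there is $y_0\in(0,1)$, independent of $\delta$, such that the middle term is positive definite for $y_0\le|y|\le1$. The first term is non-negative there. For $|y|\le y_0$, the first term tends uniformly to $+\infty$ as $\delta\to0$, while the others stay bounded. In both ranges, $\operatorname{Ric}>0$ for small $\delta$. ∎

## 5. Proof of the theorem

**Step 1: cap off $B$.** Consider one tube $N=G\times_HD^{n+1}$, and drop the index $i$. By hypothesis 2 and compactness, we can choose $\rho>\lambda$ so large that all principal curvatures of $\Sigma\subset B$ exceed $-\mu$, where
$$\mu=\sqrt{\lambda^{-2}-\rho^{-2}} .$$

After rescaling, normal coordinates identify the disc $H$-equivariantly with a geodesic ball of radius $r_0=\rho\arcsin(\lambda/\rho)$ in the round sphere of radius $\rho$. Let $r+r_0$ be the distance from the centre. The metric on the disc is
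$$g_D=dr^2+f(r)^2ds_n^2,\qquad f(r)=\rho\sin\frac{r+r_0}{\rho},$$
with $f(0)=\lambda$ and $f'(0)=\lambda\mu$.

On $(N\cap M_{\rm reg})/G=(-r_0,0]\times\Sigma$, this induces the *cap metric* $dr^2+\alpha_r$, where $\alpha_r=f(r)^2\sigma$. The cap has dimension at least two and, by O'Neill's inequality, positive sectional curvature. So it is Ricci positive.

The tube lies in a slightly larger one, so the product coordinates extend to a collar of $\Sigma$ in $B$. Any two collars agree near the boundary after a diffeomorphism that fixes the boundary pointwise [H, Chapter 8]. Pulling back the given metric on $B$ by such a diffeomorphism, we may assume that our collar is its geodesic collar. The metric then has the form $dr^2+\beta_r$ for small $r\ge0$. Extend $\beta_r$ smoothly to small negative $r$.

The outward normal of $B$ is $-\partial_r$, so its second fundamental form is $-\frac12\beta_0'$. Hypothesis 1 and the choice of $\rho$ give
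$$\beta_0=\lambda^2\sigma=\alpha_0,\qquad \beta_0'<2\mu\,\beta_0=\alpha_0' .$$
Apply Lemma 3 at each boundary component, with $\delta<r_0/2$. We obtain a smooth Ricci positive metric $b$ on $M_{\rm reg}/G$. If $\Omega\subset M$ is the union of the open tubes of half the radius, then $b$ is the cap metric on $(\Omega\cap M_{\rm reg})/G$.

**Step 2: lift $b$.** Using an invariant partition of unity, choose an invariant metric on $M$ that equals $\tau_1$ on each tube of $\Omega$, where $\tau_1$ is built from the metric $g_D$ of Step 1. On $M_{\rm reg}$, keep its orthogonal splitting $\mathcal H\oplus\mathcal V$ and its restriction to $\mathcal V$, and replace its restriction to $\mathcal H$ by $\pi^*b$.

This changes nothing on $\Omega$: since $\pi_*C=0$, formula (2) shows that $\tau_1$ already induces the cap metric. We thus have a smooth invariant metric $g$ on all of $M$ that induces $b$ and equals $\tau_1$ on $\Omega$.

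**Step 3: deform.** On $\Omega$ we have $g_t=\tau_{t/(1+t)}$ by (3). By Lemma 1, this is Ricci positive for every $t>0$.

The set $M\setminus\Omega$ is a compact subset of $M_{\rm reg}$. On it, by Lemma 2, $\operatorname{Ric}(g_t)$ converges uniformly to $\operatorname{Ric}(b)\oplus\operatorname{Ric}(k_0)$ as $t\to0$. The first summand is positive definite by Step 1. The second is positive definite by Lemma 1, with $H=K$ and $D$ a point.

Hence, for all sufficiently small $t>0$, the invariant metric $g_t$ has positive Ricci curvature on all of $M$. ∎

## References

[Ber] V. N. Berestovskii, *Homogeneous Riemannian manifolds of positive Ricci curvature*, Math. Notes 58 (1995), 905–909.

[Bes] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BW] S. Bechtluft-Sachs, D. J. Wraith, *On the curvature of $G$-manifolds with finitely many non-principal orbits*, arXiv:1107.4907.

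[BWW] B. Botvinnik, M. Walsh, D. J. Wraith, *Homotopy groups of the observer moduli space of Ricci positive metrics*, arXiv:1712.05937.

[C] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973), 623–628.

[CSS] L. F. Cavenaghi, R. J. M. e Silva, L. D. Sperança, *Positive Ricci curvature through Cheeger deformations*, arXiv:1810.09725.

[H] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[N] J. C. Nash, *Positive Ricci curvature on fibre bundles*, J. Differential Geom. 14 (1979), 241–254.

[P] G. Perelman, *Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers*, in *Comparison Geometry*, Cambridge University Press, 1997, 157–163.

[SSW] C. Searle, P. Solórzano, F. Wilhelm, *Regularization via Cheeger deformations*, arXiv:1502.05307.

[ST] L. J. Schwachhöfer, W. Tuschmann, *Metrics of positive Ricci curvature on quotient spaces*, arXiv:math/0303092.

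[SW] C. Searle, F. Wilhelm, *How to lift positive Ricci curvature*, Geom. Topol. 19 (2015), 1409–1475.
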